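\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\boldsymbol{e}}

\title{Regular polygon surfaces\\ without triangles or squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study closed oriented surfaces in Euclidean space whose faces are regular polygons with at least five sides. We prove that any such sphere or torus without coinciding faces, and hence any embedded one, is obtained by gluing dodecahedra and truncated icosahedra along common faces. Examples show that the solids must be allowed to be attached from either side and that, if faces are permitted to coincide, a sphere may contain decagons. Together, these results settle a conjecture of Alevy. They derive from a structure theorem valid in every genus: up to the addition and subtraction of the two solids, a surface is a sum of reduced surfaces of genus at least two, and each genus admits only finitely many combinatorial types of reduced surfaces.
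\end{abstract}

\section{Introduction}

Polyhedra with regular faces are among the oldest objects of geometry. The list of the convex ones, begun with the Platonic and Archimedean solids, was completed in the 1960s by Johnson \cite{Johnson} and Zalgaller \cite{Zalgaller}. Once convexity is abandoned, there can be no such list, since solids may be attached to one another, or excavated from one another, along common faces. Stewart's monograph \cite{Stewart} displays the wealth of shapes which arise in this manner. The natural problem is then to decide whether all surfaces with prescribed kinds of faces are built from a few convex blocks.

The answer depends on both the faces and the topology. Surfaces made of equilateral triangles are abundant (see, e.g., \cite{GlazyrinPak}). By contrast, Donoso and O'Rourke \cite{DonosoORourke} proved that the dihedral angles of a polyhedron of genus at most one with rectangular faces are multiples of a right angle, and Biedl et al.\ \cite{Biedl} extended this to genus two. Kenyon asked whether an immersed sphere made of regular pentagons must bound a union of dodecahedra glued along faces \cite{TOPP}.

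The closest work to ours is that of Alevy \cite{Alevy}, who introduced regular polygon surfaces, which may intersect themselves. He showed that dodecahedra suffice for spheres and tori with pentagonal faces, and for spheres whose faces have $5$, $7$, $8$, $9$ or $10$ sides. Hexagons had to be excluded. They create flat regions of arbitrary size and, on a truncated icosahedron, they spread the positive curvature over a large area. Alevy conjectured \cite[Section 3]{Alevy} that every regular polygon surface of genus zero whose faces have at least five sides can be realised as a union of dodecahedra and truncated icosahedra glued along common faces.

In this paper, we determine the extent to which the conjecture holds. We prove it, for both spheres and tori, whenever no two faces coincide in space, and also whenever all faces are pentagons or hexagons. Here, the solids may be glued from either side, in the sense of Definition \ref{defglued}. In general, the faces with seven or more sides cancel in pairs and the remaining faces are those of a configuration of glued solids. Neither qualification can be dropped: there is an embedded sphere which requires an excavation, and there is a self-intersecting sphere with two coinciding decagons. In higher genus, we show that only finitely many combinatorial types of additional building blocks are needed for each genus. Such a block exists in genus four. We do not decide whether one exists in genus two or three.

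Two tools are taken from \cite{Alevy}, namely the replacement of a large part of a solid by its complement and the distribution of curvature over the faces. These are analogues of Dehn's algorithm and of the curvature counts of small cancellation theory \cite{LyndonSchupp}. The additional ingredients are an obstruction concerning four unit vectors, which removes the need for tables of dihedral angles, and a discharging argument for the regions modelled on the truncated icosahedron. The proofs do not depend on the results of \cite{Alevy}.

\section{Regular polygon surfaces}

\subsection{Surfaces and cells}

Throughout, a \emph{polygon} is a convex regular plane polygon in $\R^3$ with at least five sides of unit length. A polygon is determined by any two consecutive sides.

\begin{definition}
A \emph{regular polygon surface}, or briefly a \emph{surface}, is obtained from a finite family of oriented polygons, repetitions being allowed, by gluing their sides in pairs. Paired sides are required to be the same segment of $\R^3$, traversed in opposite directions.
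\end{definition}

The result is a closed oriented topological surface $S$, divided into faces, edges and vertices, together with a map $\psi:S\to\R^3$ which is injective on each face. We say that two faces \emph{coincide} if they have the same image, and that $S$ is \emph{embedded} if $\psi$ is injective. A surface may be disconnected or empty, and its \emph{genus} is the sum of the genera of its components. No non-degeneracy condition is imposed. Thus, all oriented surfaces of \cite{Alevy} without triangles or squares are included.

\begin{definition}\label{defglued}
A \emph{cell} is a solid regular dodecahedron or truncated icosahedron in $\R^3$ with edges of unit length. A surface $S$ is \emph{glued from cells} if there exist a finite family of cells, each carrying one of the two orientations of its boundary, and a pairing of some of their faces such that
\begin{enumerate}[label=(\roman*)]
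\item paired faces coincide and have opposite orientations;
\item the unpaired faces are precisely the faces of $S$, counted with multiplicity.
\end{enumerate}
\end{definition}

Consider the abelian group generated by the oriented polygons, subject only to the rule that reversal of orientation changes the sign. We denote by $[S]$ the sum of the faces of $S$, and by $\partial C$ the sum of the outwardly oriented faces of a cell $C$.

\begin{lemma}\label{lemglued}
A surface $S$ is glued from cells if and only if all its faces are pentagons or hexagons and there are cells $C_i$ such that
\begin{equation}\label{eqchain}
 [S]=\sum_i\epsilon_i\,\partial C_i,\qquad \epsilon_i=\pm1.
\end{equation}
\end{lemma}

\begin{proof}
Necessity is evident. Conversely, for a polygon $P$, let $s_\pm$ and $c_\pm$ be the numbers of its occurrences, with either orientation, in $S$ and in the oriented cells respectively. Then, $c_+-s_+=c_--s_-$. By adding pairs of oppositely oriented copies of suitable cells, we may make this number non-negative for all $P$. It remains to pair the surplus copies of each $P$.
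\end{proof}

\begin{remark}\label{remembedded}
If $S$ is embedded then no segment is a side of more than two unpaired faces. The sequence of glued cells around an edge therefore leads from a face of $S$ to its neighbour in $S$, so that $S$ is the boundary of the glued complex. Moreover, if $S$ is the outwardly oriented boundary of a domain $\Omega$ then comparison of winding numbers in \eqref{eqchain} gives the identity $1_\Omega=\sum_i\epsilon_i1_{C_i}$ of indicator functions away from the faces of the cells.
\end{remark}

\subsection{Reduced surfaces}

A set of faces is termed \emph{connected} if any two of its members can be joined within the set by crossing edges.

\begin{definition}
\quad
\begin{enumerate}[label=(\roman*)]
\item A \emph{fold} is a pair of coinciding faces which share an edge.
\item A \emph{cap} is a connected set of faces which are mapped to distinct faces of one cell. If the cell is a dodecahedron, the set must contain at least $7$ faces. If it is a truncated icosahedron, the set must contain at least $11$ hexagons.
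\item A surface is \emph{reduced} if it has neither folds nor caps.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thmreduce}
For any surface $S$ of genus $g$, there exist cells $C_i$, signs $\epsilon_i$ and a reduced surface $R$ of genus at most $g$, possibly empty, such that
\begin{equation*}
 [S]=[R]+\sum_i\epsilon_i\,\partial C_i.
\end{equation*}
\end{theorem}

\begin{proof}
Let $F,F'$ be a fold. Label their sides cyclically by $s_1,\ldots,s_n$ and $s_1',\ldots,s_n'$, so that $s_k$ and $s_k'$ have the same image and $s_1$ is glued to $s_1'$. Suppose that $s_{k-1}$ is glued to $s_{k-1}'$ but $s_k$ is not glued to $s_k'$. The edges containing $s_k$ and $s_k'$ then have the same image and a common endpoint. They form an arc or a simple closed curve, with $F$ and $F'$ on the same side. We cut along both edges, glue $s_k$ to $s_k'$, and glue their former partners to each other. In the case of an arc, this does not change the topology. In the case of a closed curve, it closes the two holes separately. In neither case does the genus increase.

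After doing this for $k=2,\ldots,n$, the faces $F$ and $F'$ form a spherical component, which we discard. They have opposite orientations, so that $[S]$ is unchanged. The only other effect of this \emph{cancellation} is that the former partners of $s_k$ and $s_k'$ have been glued to each other.

Now, let $F_1,\ldots,F_m$ be a cap with cell $C$, ordered so that each $F_k$ with $k>1$ shares an edge with some $F_j$, $j<k$. Let $F_k'$ be the corresponding faces of $C$, and orient the boundary of $C$ so that $F_1'$ is opposite to $F_1$. We form its connected sum with $S$ by removing $F_1$ and $F_1'$. This preserves the genus and changes $[S]$ by $\pm\partial C$. The edge between $F_j$ and $F_k$ and the edge between $F_j'$ and $F_k'$ have the same image, and both persist until $F_j$ and $F_j'$ are removed. At that moment, $F_k$ and $F_k'$ become a fold. Hence, all pairs $F_k,F_k'$ may be cancelled in turn.

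If $C$ is a truncated icosahedron then at least $11$ hexagons have been replaced by at most $9$. If $C$ is a dodecahedron then at least $7$ pentagons have been replaced by at most $5$. Each operation therefore decreases the pair (number of hexagons, number of faces) lexicographically, and the process terminates.
\end{proof}

\section{The vertices of reduced surfaces}

In this section and the next, the surface is assumed to be reduced. A vertex of degree one is impossible, and the faces at a vertex of degree two would form a fold. Thus, all degrees are at least three.

\subsection{Stiff edges}

We call an angle \emph{admissible} if it is the interior angle of a polygon. Its cosine is either at most $-1/2$ or, in the case of a pentagon, equal to $-\tau$, where
\begin{equation*}
 \tau=\frac{\sqrt5-1}{4},\qquad \frac{3}{10}<\tau<\frac13 .
\end{equation*}

\begin{lemma}\label{lemfour}
There do not exist four unit vectors in $\R^3$ whose six mutual angles are admissible.
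\end{lemma}

\begin{proof}
If one of the six cosines is at most $-1/2$ then the squared length of the sum of the vectors is at most $4-1-10\tau<0$. Otherwise, their Gram matrix has the non-zero eigenvalues $1+\tau$ (three times) and $1-3\tau$, so that the four vectors are linearly independent.
\end{proof}

Let $F$ and $G$ be the faces along an edge $vw$. Reflection in the plane which bisects the edge orthogonally preserves the images of both faces. This gives the following \emph{mirror property}: the angle between the other sides of $F$ and $G$ is the same at $v$ as at $w$. If $w$ is trivalent then it is the interior angle of the third face at $w$.

\begin{definition}
Let $v$ be a vertex of degree at least four. An edge at $v$ is \emph{stiff} if its other endpoint is trivalent. A corner of a face at $v$ is \emph{isolated} if both its edges are stiff.
\end{definition}

\begin{corollary}\label{corstiff}
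A vertex of degree four has no isolated corner. A vertex of degree five has at most three.
\end{corollary}

\begin{proof}
Let $\be_1,\ldots,\be_d$ be the unit vectors along the edges at the vertex, in cyclic order. Consecutive vectors make admissible angles. By the mirror property, so do $\be_{i-1}$ and $\be_{i+1}$ if the $i$th edge is stiff. If $d=4$ and two consecutive edges are stiff then all mutual angles are admissible. The same is true if $d=5$ and four corners are isolated, since then all edges are stiff. Both cases contradict Lemma \ref{lemfour}.
\end{proof}

\subsection{Clusters and blocks}

The \emph{type} of a trivalent vertex is the unordered triple of the numbers of sides of its faces. A \emph{cluster} is a connected component of the graph spanned by the trivalent vertices. By the mirror property, all vertices of a cluster have the same type. A face is termed \emph{full} if all its vertices are trivalent.

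Around a full pentagon, the mirror property shows that neighbours two steps apart have the same number of sides. Since five is odd, all neighbours have the same number $m$ of sides. The three angles at a trivalent vertex have sum at most $2\pi$, whence $m\le6$. Accordingly, \emph{the vertices of a full pentagon are of type $(5,5,5)$ or $(5,6,6)$}.

The three faces at a vertex of one of these two types are mapped to the three faces at a vertex of some cell. At an adjacent trivalent vertex, two of the faces are the same and the third is determined by two of their sides, so that it is mapped to a face of the same cell. Hence, all faces which meet such a cluster are mapped to faces of one cell.

\begin{definition}
Consider the graph whose nodes are the full hexagons with vertices of type $(5,6,6)$, two nodes being joined when the hexagons share an edge. A connected component of this graph is called a \emph{block}.
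\end{definition}

\begin{theorem}\label{thmsmall}
\quad
\begin{enumerate}[label=(\roman*)]
\item A cluster of type $(5,5,5)$ is a tree with at most four vertices or the boundary of a full pentagon.
\item A block is a tree with at most four nodes or consists of the five hexagons around a full pentagon.
\end{enumerate}
\end{theorem}

Both statements rest on a property of the edge graph $\Gamma$ of the dodecahedron. We recall that its only cycles of length at most six are the boundaries of its faces, and that two distinct faces meet in at most an edge.

\begin{lemma}\label{lemgraph}
Let $X$ be a connected set of five vertices of $\Gamma$ which is not the vertex set of a face. Then, $X$ meets seven faces and has at least six neighbours outside $X$.
\end{lemma}

\begin{proof}
The set $X$ spans a tree with four edges. Its intersections with the faces therefore have $15-8=7$ components in total. If a face $\Phi$ contained two components then a path in $X$ would leave $\Phi$ and return to it. Together with at most two edges of $\Phi$, this path would form a cycle of length at most six, that is, the boundary of a second face. The latter shares only one edge with $\Phi$, so that all its vertices would lie in $X$. This proves the first assertion.

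Seven edges leave $X$. If two of them have the same outer endpoint then they close a cycle of length at most six, and hence lie on a face with four vertices in $X$. There is at most one such face, since two would have three vertices in common. Thus, at most one pair of outer endpoints coincides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsmall}]
The adjacency graph of the hexagons of a truncated icosahedron is isomorphic to $\Gamma$, with the pentagons corresponding to the faces of $\Gamma$. In both cases, the cluster or block $G$ is therefore mapped to $\Gamma$, injectively on the edges at each node. Since $\Gamma$ has girth five, $G$ has no cycle of length less than five, and any connected set of at most five nodes is mapped injectively. We may assume that $G$ contains a connected set $X$ of five nodes.

Suppose that the image of $X$ is not the vertex set of a face of $\Gamma$. In case (i), the faces which meet $X$ form a connected set. There are at most seven of them, namely three at the first vertex and at most one more for each further vertex. By Lemma \ref{lemgraph}, they have seven distinct images and so form a cap. In case (ii), we adjoin to $X$ one adjacent hexagon over each neighbour of its image. This produces a cap with at least $11$ hexagons. Both conclusions are impossible on a reduced surface.

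Hence, a spanning tree of $X$ is mapped to a path along a face $\Phi$ of $\Gamma$. Each member of $X$ is incident with exactly one pentagon of the surface over $\Phi$, and consecutive members of the path are incident with the same one. Thus, $X$ consists of the vertices of one pentagon in case (i), and of the hexagons around one pentagon in case (ii). This pentagon is full and $X$ is a cycle in $G$.

If $G$ had further nodes, one of them would be adjacent to some $x\in X$ and would be mapped outside $\Phi$. Exchanging it for a member of $X\setminus\{x\}$, we would obtain a connected set of five nodes which is not mapped onto a face. This has just been excluded.
\end{proof}

\section{A curvature inequality}

Let $F$ be a face which is not full. An \emph{arc} of $F$ is a maximal run of consecutive trivalent vertices of $F$, together with the edges between them. Arcs of different faces are counted separately. An arc of a pentagon is termed \emph{short} if it has at most two vertices. We denote by
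\begin{itemize}
\item $p$ the number of full pentagons,
\item $a$ the number of short arcs of pentagons,
\item $b$ the number of arcs of faces with at least six sides,
\item $z$ the number of faces without trivalent vertices.
\end{itemize}
If $n_F$ is the number of sides of a face $F$ and $d_v$ is the degree of a vertex $v$ then we set
\begin{equation*}
 w=\sum_F\max(n_F-6,0)+\sum_v\max(d_v-6,0).
\end{equation*}

\begin{theorem}\label{thmcurv}
A non-empty connected reduced surface of genus $g$ satisfies
\begin{equation}\label{eqcurv}
 a+b+z+w\le300(g-1).
\end{equation}
\end{theorem}

The proof is divided into two lemmas. The first shows that positive curvature may be confined to the full pentagons.

\begin{lemma}\label{lemeuler}
The Euler characteristic $\chi$ of a reduced surface obeys
\begin{equation*}
 12\chi\le 2p-a-2b-3z-2w .
\end{equation*}
\end{lemma}

\begin{proof}
Euler's formula may be written as
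\begin{equation*}
 12\chi=\sum_F(12-2n_F)-\sum_v(4d_v-12).
\end{equation*}
We give a corner the weight $0$ if its vertex is trivalent, $2$ if it is isolated, and $1$ otherwise. By Corollary \ref{corstiff}, the weights at a vertex of degree $d\le5$ have sum at most $4d-12$. For $d\ge6$, their sum is at most $2d=4d-12-2(d-6)$. Hence,
\begin{equation*}
 12\chi\le\sum_FK_F-2\sum_v\max(d_v-6,0),
\end{equation*}
where $K_F$ is $12-2n_F$ minus the sum of the weights of the corners of $F$.

If $F$ has $k\ge1$ arcs then these are separated by $k$ gaps. Each gap consists of one isolated corner or of at least two corners, and so has weight at least $2$. The possible cases are:
\begin{enumerate}[label=\arabic*.]
\item $F$ is full. Then, $K_F=2$ for a pentagon and $K_F=-2(n_F-6)$ otherwise.
\item $F$ has no trivalent vertex. Then, $K_F=12-3n_F\le-3-2\max(n_F-6,0)$.
\item $F$ has $k\ge1$ arcs and $n_F\ge6$. Then, $K_F\le-2k-2(n_F-6)$.
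\item $F$ is a pentagon with two arcs. Both are short and $K_F\le-2$.
\item $F$ is a pentagon with one arc. Then, $K_F\le0$. If the arc is short then the gap has at least three corners, so that $K_F\le-1$.
\end{enumerate}
Summation over all faces gives the assertion.
\end{proof}

\begin{lemma}\label{lemcharge}
On a reduced surface,
\begin{equation*}
 2p\le\frac25\,a+\frac{48}{25}\,b .
\end{equation*}
\end{lemma}

\begin{proof}
Each full pentagon sends a charge of $2/5$ across each of its edges, so that the total charge is $2p$. If the pentagon is of type $(5,5,5)$ then, by Theorem \ref{thmsmall}(i), each of its edges constitutes an entire short arc of the neighbouring pentagon. A short arc therefore receives at most $2/5$.

If the pentagon is of type $(5,6,6)$ then each portion enters an arc of a hexagon or a block. Let a block consist of $m$ hexagons, and let it share $c$ edges with full pentagons and $e$ edges with hexagons which are not full. The block passes its charge on in equal parts across these $e$ edges, each of which lies in an arc of the adjacent hexagon. We now estimate the amount $q=2c/(5e)$ which crosses one edge.

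\begin{enumerate}[label=\arabic*.]
\item Suppose that the block surrounds a pentagon $P$, so that $e=5$. The block and its five hexagonal neighbours are mapped to ten distinct hexagons. Any full pentagon other than $P$ adjacent to the block would have a neighbour over an eleventh hexagon, and we would obtain a cap. Hence, $c=5$ and $q=2/5$.

\item Suppose that the block is a tree, so that $m\le4$ and $e=m+2$. The three faces at a vertex of $\Gamma$ contain ten vertices, and any fourth face contains a further one. Consequently, if a hexagon $H$ of the block has three full pentagonal neighbours then every full pentagon adjacent to the block has the same image as one of these three. For, otherwise, the block, four such pentagons and a selection of their neighbours would form a cap. Two hexagons of a cell have at most two pentagonal neighbours in common. Thus, there is at most one such $H$, and $c\le2m+1$. It follows that
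\begin{equation*}
 q\le\frac{14}{25}\qquad\text{unless}\qquad m=4,\quad c=9,\quad q=\frac35 .
\end{equation*}
\end{enumerate}

In the exceptional case, $H$ exists and each of the other three hexagons has exactly two full pentagonal neighbours, whose images are adjacent to the image of $H$. The block therefore consists of $H$ and its three hexagonal neighbours. Let $X$ be a hexagon which receives charge from one of these neighbours, $H'$ say. At one end of the common edge of $X$ and $H'$ lies a pentagon which is not full. At the other end lies a full pentagon $P$, whose neighbours are, in cyclic order, $H,H',X,X',H''$ with $H''$ in the block. The hexagon $X'$ is adjacent to $H''$ but is not in the block, and so it is not full. Thus, the two consecutive edges which $X$ shares with $H'$ and $P$ are flanked on both sides by edges across which $X$ receives nothing.

An arc of a hexagon has at most four edges. If it receives any charge then it is of type $(5,6,6)$, so that its edges border alternately on pentagons and hexagons. If it receives charge from an exceptional block then, by the above, at most three of its edges carry charge, and the total is at most $9/5<48/25$. Otherwise, the total is at most
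\begin{equation*}
 2\cdot\frac25+2\cdot\frac{14}{25}=\frac{48}{25}.
\end{equation*}
All charge has now been accounted for.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcurv}]
The two lemmas yield
\begin{equation}\label{eqfine}
 24(g-1)=-12\chi\ge\frac35\,a+\frac{2}{25}\,b+3z+2w,
\end{equation}
which implies \eqref{eqcurv}.
\end{proof}

\section{A classification of regular polygon surfaces}

\subsection{Reduced surfaces of given genus}

It remains to show that no large part of a reduced surface escapes the count \eqref{eqcurv}. We call a vertex \emph{marked} if it belongs to an arc counted by $a$ or $b$, to a face counted by $z$ or to a face with at least seven sides, or if its degree is at least seven. Distances are measured in the edge graph of the surface.

\begin{lemma}\label{lemnear}
There is an absolute constant $r$ such that every vertex of a reduced surface is of type $(6,6,6)$ or lies within distance $r$ of a marked vertex.
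\end{lemma}

\begin{proof}
Let $x$ be an unmarked vertex which is not of type $(6,6,6)$. Its faces are pentagons or hexagons, and there are four cases.
\begin{enumerate}[label=\arabic*.]
\item $x$ is of type $(5,5,5)$. If its cluster were the boundary of a pentagon then $x$ would lie on a short arc. By Theorem \ref{thmsmall}, the cluster is therefore a tree with at most four vertices. One of these has two edges leaving the cluster, and so it forms a short arc by itself.

\item $x$ is of type $(5,6,6)$. Since $x$ is unmarked, it lies on a full hexagon. The block of the latter has at most five members and shares an edge with a hexagon which is not full. The endpoints of that edge are marked.

\item $x$ is of type $(5,5,6)$. Consider any pentagon with a vertex of this type and no marked vertex. It is not full, and the arc through that vertex has three or four vertices. The sides of the pentagon which meet the arc border alternately on pentagons and hexagons. The first and the last lead to non-trivalent vertices. Neither can border on a hexagon, since an end of the arc would then be marked. The arc therefore has four vertices. Thus, the pentagon has exactly one non-trivalent vertex $v$, and both its edges at $v$ are shared with pentagons.

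Assume that there is no marked vertex within distance $4$ of $x$. We apply this observation to a pentagon at $x$ and then, successively, to the faces around its vertex $v$. It follows that all faces at $v$ are pentagons and that all edges at $v$ lead to vertices of type $(5,5,6)$. Since $v$ is unmarked, Corollary \ref{corstiff} shows that its degree is six. By the mirror property, its edge vectors satisfy
\begin{equation*}
 \be_i\cdot\be_{i+1}=-\tau,\qquad \be_i\cdot\be_{i+2}=-\tfrac12 .
\end{equation*}
Hence, $\be_1+\be_3+\be_5=0$ and $\be_2+\be_4+\be_6=0$. For even $i$, the orthogonal projection of $\be_i$ onto the plane of $\be_1,\be_3,\be_5$ is $2\tau\be_{i+3}$. Its normal component is therefore $\pm\sqrt{1-4\tau^2}\ne0$. Three such numbers cannot have sum zero, which is a contradiction.

\item $x$ is not trivalent. Since $x$ is unmarked, any face at $x$ has a trivalent vertex. If the face is a hexagon then that vertex is marked. If it is a pentagon then that vertex is marked or is covered by the preceding cases.\qedhere
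\end{enumerate}
\end{proof}

\begin{theorem}\label{thmfinite}
A non-empty connected reduced surface has genus $g\ge2$, and its number of edges is bounded in terms of $g$ alone.
\end{theorem}

\begin{proof}
At a vertex of type $(6,6,6)$, the three edge vectors have sum zero. This cannot happen at a vertex whose image is farthest from the origin. By Lemma \ref{lemnear}, there is therefore a marked vertex. The left-hand side of \eqref{eqcurv} is thus positive, and $g\ge2$.

Inequality \eqref{eqcurv} bounds all degrees $d_v$, all numbers $n_F$ and the number of marked vertices in terms of $g$. By Lemma \ref{lemnear}, it also bounds the number of vertices which are not of type $(6,6,6)$. Let us call a face \emph{flat} if all its vertices are of type $(6,6,6)$. Then, the total number of sides of the non-flat faces is bounded.

The six neighbours of a flat hexagon are mapped to its coplanar translates. Starting from a flat hexagon and crossing opposite edges in both directions, we therefore obtain a straight \emph{row} of flat hexagons with distinct images. Since the surface is finite, the row ends at a side of a non-flat face, and this side determines the row. Hence, the number of rows is bounded. Each flat hexagon lies in rows of three different directions, and two rows of different directions have at most one hexagon in common. The number of flat hexagons is therefore at most the number of pairs of rows.
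\end{proof}

\subsection{The decomposition into cells}

Theorems \ref{thmreduce} and \ref{thmfinite} combine to give the following structure theorem.

\begin{theorem}\label{thmstructure}
Every regular polygon surface $S$ of genus $g$ admits a decomposition
\begin{equation*}
 [S]=\sum_i\epsilon_i\,\partial C_i+\sum_j[R_j],\qquad\epsilon_i=\pm1,
\end{equation*}
where the $C_i$ are cells and the $R_j$ are connected reduced surfaces of genera $g_j\ge2$ with $\sum_jg_j\le g$. For fixed $g$, the surfaces $R_j$ belong to a finite set of combinatorial types.
\end{theorem}

For spheres and tori, the second sum is empty. This leads to our main result.

\begin{theorem}\label{thmmain}
Let $S$ be a sphere or a torus whose faces are regular polygons with at least five sides. Then, $[S]$ is a signed sum of boundaries of dodecahedra and truncated icosahedra. Moreover,
\begin{enumerate}[label=(\roman*)]
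\item the faces of $S$ with at least seven sides fall into pairs of coinciding faces with opposite orientations;
\item if all faces of $S$ are pentagons or hexagons then $S$ is glued from cells;
\item if no two faces of $S$ coincide, in particular if $S$ is embedded, then all its faces are pentagons or hexagons and $S$ is glued from cells.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thmstructure} gives \eqref{eqchain}. A polygon with at least seven sides has coefficient zero on the right-hand side, which proves (i). Statement (ii) follows from Lemma \ref{lemglued}, and (iii) is a consequence of (i) and (ii).
\end{proof}

\begin{corollary}
On a surface of genus $g\ge1$ without coinciding faces, every face has at most $12g-6$ sides.
\end{corollary}

\begin{proof}
A face with $n\ge7$ sides must occur in one of the surfaces $R_j$. For that surface, \eqref{eqfine} gives $2(n-6)\le24(g-1)$.
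\end{proof}

\section{Excavations, the great dodecahedron and decagonal faces}

We conclude by showing that the signs in \eqref{eqchain}, a restriction on the genus and the hypothesis on coinciding faces are all needed.

\subsection{Excavations and the great dodecahedron}

The signed volume of the cone from the origin over an oriented polygon extends additively to a function of $[S]$. Its values on the boundaries of the two kinds of cells are their volumes
\begin{equation*}
 V_D=\frac{15+7\sqrt5}{4},\qquad V_T=\frac{125+43\sqrt5}{4},
\end{equation*}
which are linearly independent over the rationals.

\begin{remark}
Following the practice of \cite{Stewart}, let us place a dodecahedron $D$ on the inner side of a pentagonal face of a truncated icosahedron $T$. To three decimal places, this face lies at distance $2.327$ from the centre of $T$. The other fifteen vertices of $D$ lie at depths $0.851$, $1.376$ and $2.227$ below it, and at distances $1.376$, $1.376$ and $0.851$ respectively from the axis. They are therefore within distance $2.1$ of the centre, whereas the inradius of $T$ exceeds $2.2$. Hence, removing $D$ from $T$ leaves a solid bounded by an embedded sphere with $22$ pentagons and $20$ hexagons. Its volume is $V_T-V_D$, so that every representation \eqref{eqchain} of this sphere involves both signs.
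\end{remark}

\begin{remark}
The great dodecahedron consists of the twelve pentagons spanned by the neighbours of the vertices of an icosahedron, oriented away from the centre. It has genus four, and it is noted in \cite{Alevy} that it is not a union of convex polyhedra. In fact, it does not even satisfy \eqref{eqchain}. Its faces have area $\frac14\sqrt{25+10\sqrt5}$ and lie at distance $\sqrt{10+2\sqrt5}/(4\sqrt5)$ from the centre, so that its signed volume is $(5+3\sqrt5)/4$. The equations $15k+125l=5$ and $7k+43l=3$ have no solution in integers.
\end{remark}

\subsection{A sphere with decagonal faces}

Two copies of any polygon may be glued to form a sphere, but such examples are ruled out in \cite{Alevy} by two conditions. Firstly, any two faces must meet in the surface in an edge, in a vertex or not at all. Secondly, the images of adjacent faces must not overlap. We read ``adjacent'' as ``sharing an edge'', since the images of faces at a common vertex already cross in the great dodecahedron. A surface which obeys both conditions will be called \emph{proper}.

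\begin{theorem}\label{thmdecagon}
There exists a proper sphere whose faces are pentagons, hexagons and two coinciding decagons. In particular, it is not glued from cells.
\end{theorem}

\begin{proof}
Let $\delta\approx116.6^\circ$ be the dihedral angle of the dodecahedron. Let $\beta\approx142.6^\circ$ and $\gamma\approx138.2^\circ$ be those of the truncated icosahedron, between a pentagon and a hexagon and between two hexagons respectively. In a plane of symmetry of the icosahedron, we encounter in succession a vertex, an adjacent vertex, the centres of two adjacent faces, and the antipode of the first vertex. The four steps subtend the angles $\pi-\delta$, $\pi-\beta$, $\pi-\gamma$ and $\pi-\beta$ at the centre. Their sum is $\pi$, so that
\begin{equation}\label{eqangles}
 \beta+\gamma+\beta+\delta=3\pi .
\end{equation}

Take a decagon with vertices $v_i$, $i\in\mathbb{Z}/10\mathbb{Z}$, in a horizontal plane. In the same plane, attach a pentagon $P_i$ to the outside of each side $v_{i-1}v_i$. Then, $P_i$ and $P_{i+1}$ have a common side $\ell_i$ issuing from $v_i$, and non-consecutive pentagons are disjoint.

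Starting at $P_i$, we place a chain of four cells around $\ell_i$, each glued to the outside of the preceding one. The first three are truncated icosahedra with dihedral angles $\beta,\gamma,\beta$ at $\ell_i$, and the fourth is a dodecahedron. By \eqref{eqangles}, the chain ends at $P_{i+1}$, arriving on the side of the plane on which it started. We start above the plane for even $i$ and below it for odd $i$, and glue consecutive chains along the pentagons $P_i$. This produces a ring of forty cells in which consecutive cells lie on opposite sides of their common face. The first $39$ gluings of their boundaries yield a sphere. The last identifies two disjoint faces of that sphere, compatibly with the orientation, and so yields a torus.

The sides of the decagon form a simple closed curve $\lambda$ on this torus. It runs once along the ring, and is therefore non-separating. We cut along $\lambda$ and close each of the two holes with a copy of the decagon. The result is a sphere, and it remains to verify that it is proper.

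A point common to faces of two different cells lies in all the glued faces between these cells. At most two of the $P_i$ have a common point, so that only one of the two ways around the ring can contribute. The intersection of the two faces is thus contained in an edge. If it contains both endpoints then it contains the edge, since two vertices of a polygon at unit distance span a side. Furthermore, $v_i$ belongs only to the four cells of its chain and to the two cells adjacent to the chain. Hence, a face meets $\lambda$ in at most one vertex or one edge. The first condition therefore holds on the torus and survives the insertion of the decagons.

The dihedral angle at an edge of the torus is the sum of the dihedral angles of the cells around it. At $\ell_i$, it equals $3\pi+\beta+\delta$. Every other edge belongs to one or two cells. In no case is the sum a multiple of $2\pi$. Finally, the faces which meet the decagons along $\lambda$ are not horizontal. Thus, the images of two faces with a common edge intersect only in that edge.
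\end{proof}

\end{document}
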